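\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MS}{\textnormal{\textsc{W-Max Sol}}}
\newcommand{\CSP}{\textnormal{\textsc{Csp}}}
\newcommand{\cc}[1]{\textnormal{\textbf{#1}}}
\newcommand{\opt}{\mathrm{opt}}

\title{An Infinite Approximability Hierarchy for the\\ Maximum Solution Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Maximum Solution} problem, each element $d$ of a finite domain has a value $g(d)\in\mathbb N$, and one seeks an assignment of largest weighted value subject to constraints from a fixed language. Its Boolean case, \textsc{Max Ones}, has five approximability classes, with nothing between constant and polynomial ratios. Jonsson, Kuivinen and Nordh conjectured the same five classes for all finite domains when $g$ is injective, and they also formulated the classification problem for arbitrary $g$. We show that the latter problem has infinitely many classes. For every $k\geq1$, we give a language on $2k+1$ elements that is approximable within $O(\log^k n)$, but not within any constant unless $\cc{P}=\cc{NP}$, and not within $(\log n)^{k-\varepsilon}$ unless \cc{NP} has quasi-polynomial algorithms. We also prove a gap theorem for all languages over all finite domains when $g$ has at most two zeros: the problem is either approximable within $O(\log^2 n)$ or \cc{NP}-hard to approximate within some polynomial ratio, and the borderline is decidable. This covers every problem on three elements.
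\end{abstract}

\noindent\textbf{Keywords.} constraint satisfaction, approximability, maximum solution, polymorphisms

\noindent\textbf{AMS:} 08A70, 68Q17, 68W25, 90C27

\section{Introduction}

Khanna, Sudan, Trevisan and Williamson~\cite{KSTW} determined the approximability of \textsc{Max Ones}$(\Gamma)$ for every Boolean constraint language $\Gamma$. There are five outcomes. The problem may be in \cc{PO}, \cc{APX}-complete or \cc{poly-APX}-complete; it may be \cc{NP}-hard to find a solution of positive measure; or it may be \cc{NP}-hard to find a solution at all. In particular, logarithmic ratios never occur. We ask whether such a short list is a general feature of maximisation under constraints, or a special feature of the Boolean domain.

Let $D$ be a finite set, let $\Gamma$ be a finite set of relations on $D$ (a \emph{constraint language}), and let $g:D\to\mathbb N$ be a \emph{value function} that is not identically zero. The problem $\MS(\Gamma,g)$ is the following.

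\begin{description}
\item[Instance:] A set $V$ of $n$ variables, a list of constraints $\rho(x_1,\dots,x_r)$ with $\rho\in\Gamma$ and $x_i\in V$, and weights $w:V\to\mathbb N$.
\item[Solution:] A map $s:V\to D$ that satisfies every constraint.
\item[Measure:] $\sum_{x\in V}w(x)\,g(s(x))$.
\end{description}

We write $Z=g^{-1}(0)$ for the set of \emph{zeros} of $g$, and $U=D\setminus Z$. Rewards that depend on several variables are modelled by taking tuples as domain elements, and then $g$ typically has more than one zero.

\begin{example}\label{ex:cut}
Let $D=\{0,1\}^2$ and $g(a)=|a_1-a_2|$, and let $\Gamma$ consist of the four relations $\{(a,b)\mid a_i\leq b_j\}$. Then $\MS(\Gamma,g)$ expresses \textsc{Max Cut} subject to precedence constraints of the form ``if $v$ is on the right, then so is $v'$''.
\end{example}

Jonsson, Kuivinen and Nordh~\cite{JKN} formulated the task of classifying $\MS(\Gamma,g)$ for all $\Gamma$ and $g$, and studied injective $g$. For such $g$ they conjectured that the five Boolean outcomes are the only ones. They confirmed this for homogeneous languages and for maximal languages on at most four elements. Further families were treated in~\cite{JNT,JT}. Exact solvability has since been classified through the dichotomies for ordinary~\cite{Bul,Zhuk} and valued~\cite{KKR,KO} constraint satisfaction, but these theorems do not determine approximation ratios. In \textsc{Max Csp}~\cite{DJKK} there are no hard constraints, so a constant ratio is always attainable. Recent work on approximation with hard constraints~\cite{DHL,KZ} concerns minimisation, which behaves differently already on two elements~\cite{KSTW}. We know of no earlier pair $(\Gamma,g)$ that has been shown to lie outside the five classes.

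\medskip
\noindent\underline{\textbf{Result 1.}}
There are infinitely many approximability classes, unless \cc{NP} has quasi-polynomial algorithms. For each $k\geq1$, we construct a language $\Gamma_k$ on $2k+1$ elements and a $0/1$-valued function $g_k$ for which, under this assumption, the best ratio is $(\log n)^k$ up to an arbitrarily small change in the exponent (Theorem~\ref{thm:hierarchy}). The assumption $\cc{P}\neq\cc{NP}$ already places each of these problems outside all five classes.

The relations are at most ternary and are closed under $\max$, so with an increasing value function the same languages are solvable exactly~\cite{JKN}. The lower bound comes from expressing the \emph{reciprocal} of a hard minimisation problem as the expected survival time of a random walk down a tree. A gap of $\ell$ requires a tree of depth about $\ell$, and the algorithm shows that this exponential cost cannot be avoided.

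\medskip
\noindent\underline{\textbf{Result 2.}}
Suppose that $g$ has at most two zeros, with $D$ and $\Gamma$ arbitrary. We prove that either $\MS(\Gamma,g)$ is approximable within $O(\log^2n)$, or it is in \cc{poly-APX} and \cc{NP}-hard to approximate within some $n^\delta$, or it is \cc{NP}-hard to decide whether positive measure is attainable (Theorem~\ref{thm:gap}). The cases are told apart by polymorphisms of arity at most four. The theorem applies to all pairs $(\Gamma,g)$ on three elements, and it gives an $O(\log^2 n)$-approximation for Example~\ref{ex:cut}.

When $g$ has at most one zero, the algorithm has a constant ratio. Thus Result~1 does not contradict the conjecture of~\cite{JKN} for injective $g$, and $(\Gamma_1,g_1)$ has both the smallest domain and the fewest zeros that permit an intermediate ratio.

\medskip
In \S\ref{sec:approx} and \S\ref{sec:algebra} we collect the tools from approximability and algebra, and in \S\ref{sec:general} we prove results that hold for every value function. \textbf{Result~1} is proved in \S\ref{sec:nested}, which depends only on \S\ref{sec:approx}, and \textbf{Result~2} in \S\ref{sec:two}. Open questions are discussed in \S\ref{sec:concl}.

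\section{Approximability, Reductions, and Sampling}\label{sec:approx}

A problem is \emph{approximable within $r$} if a deterministic polynomial-time algorithm returns a solution of measure at least $\opt(I)/r$ for every satisfiable instance $I$. The classes \cc{APX} and \cc{poly-APX} correspond to constant and polynomial $r$. An \emph{$A$-reduction} maps instances forwards and solutions backwards in polynomial time, so that ratio $r$ becomes ratio $O(r)$. Hardness for \cc{poly-APX} refers to such reductions. We write $N$ for the size of an instance and \cc{QP} for deterministic time $2^{(\log N)^{O(1)}}$. Logarithms are binary, we assume $n\geq2$, and hidden constants may depend on $\Gamma$ and $g$.

We use two known hardness results.

\begin{theorem}[\cite{ALMSS,Has}]\label{thm:vc}
There are $\gamma>1$ and a polynomial-time algorithm that maps a 3-CNF formula $\varphi$ to a graph $G$ with at least one edge and an integer $1\leq\tau\leq|V(G)|$, with the following property. The smallest vertex cover of $G$ has size at most $\tau$ if $\varphi$ is satisfiable, and at least $\gamma\tau$ otherwise.
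\end{theorem}

\begin{theorem}[\cite{Zuc}]\label{thm:is}
For every $\varepsilon>0$, it is \cc{NP}-hard to approximate \textsc{Independent Set} on $h$-vertex graphs within $h^{1-\varepsilon}$.
\end{theorem}

We also use the fact that a maximum-weight antichain of a partial order can be found in polynomial time~\cite[Ch.~14]{Sch}.

Every logarithm in our upper bounds comes from the following form of the isolation technique of Valiant and Vazirani~\cite{VV}. It plays a similar role for \textsc{Unique Coverage}~\cite{DFHS}.

\begin{lemma}\label{lem:isolate}
Let $1/m\leq p\leq1$, where $m\geq2$. Choose $j$ uniformly from $\{0,\dots,\lfloor\log m\rfloor\}$ and make $2^j$ independent trials, each with success probability $p$. With probability $\Omega(1/\log m)$, exactly one trial succeeds.
\end{lemma}
\begin{proof}
One choice of $j$ gives $1/2<rp\leq1$ for $r=2^j$. For this choice, the probability is $rp(1-p)^{r-1}\geq1/(2e)$.
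\end{proof}

\begin{lemma}\label{lem:preorder}
Let $\sqsubseteq$ be a preorder on a weighted set $A$ with $|A|\leq n$. In polynomial time, one can find $A'\subseteq A$ with $w(A')=\Omega(w(A)/\log n)$ and an element $\hat x\in A$ for each $x\in A'$, such that
\[
x,y\in A'\ \text{ and }\ x\sqsubseteq y\quad\Longrightarrow\quad y\sqsubseteq\hat x .
\]
\end{lemma}
\begin{proof}
Draw $2^j$ elements of $A$ independently and uniformly, with $j$ as in Lemma~\ref{lem:isolate} for $m=n$. Put $x$ in $A'$ if exactly one draw lies in $\{y\mid x\sqsubseteq y\}$, and let $\hat x$ be that draw. The expected weight of $A'$ is $\Omega(w(A)/\log n)$. If $x,y\in A'$ and $x\sqsubseteq y$, then $x\sqsubseteq\hat y$, so $\hat x=\hat y$. To remove the randomness, try every $j$ and fix the draws one at a time by the method of conditional expectations.
\end{proof}

\section{Algebraic Approach}\label{sec:algebra}

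A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that preserves every relation of $\Gamma$ when applied coordinatewise. Applied to solutions of an instance, it yields a solution. Unary polymorphisms are called \emph{endomorphisms}.

A non-empty relation that is preserved by all polymorphisms of $\Gamma$ can be defined from $\Gamma$ and equality by conjunction and existential quantification~\cite{Gei}. Such a relation may be used freely in reductions, at a linear cost in size and with no change of measure. Quantified variables get weight $0$, and equal variables are merged and their weights added~\cite[\S3]{JKN}.

Let $\CSP(\Delta)$ be the problem of deciding whether an instance over $\Delta$ has a solution. A \emph{Siggers operation} is a $4$-ary operation satisfying $f(x,y,z,x)=f(y,x,y,z)$.

\begin{theorem}[\cite{Bul,Zhuk}; see \cite{KMM} for this form]\label{thm:csp}
$\CSP(\Delta)$ is in \cc{P} if $\Delta$ has a Siggers polymorphism, and is \cc{NP}-complete otherwise.
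\end{theorem}

Let $\mathcal M$ be a monoid of maps $D\to D$. We call $u\in U$ \emph{recurrent} for $\mathcal M$ if, for every $p\in\mathcal M$ with $p(u)\in U$, some $p'\in\mathcal M$ has $p'p(u)=u$. Reachability by maps in $\mathcal M$ is a preorder on the finite set $U$, so every element of $U$ can be mapped to a recurrent one.

For recurrent $u$, fix $e\in\mathcal M$ with $ee=e$ and $e(u)=u$ whose image is as small as possible. We call $e(D)$ the \emph{minimal set} of $u$. The idea of passing to such an image, and of finding operations with neutral elements on it (Lemma~\ref{lem:neutral}), comes from tame congruence theory~\cite{HM}.

\begin{lemma}\label{lem:inverse}
Let $u$ be recurrent for $\mathcal M$, with minimal set $P$. If $p\in\mathcal M$ and $p(u)\in U$, then there is $q\in\mathcal M$ such that $q(D)\subseteq P$ and $qp$ is the identity on $P$. In particular, $p$ is injective on $P$.
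\end{lemma}
\begin{proof}
Choose $p'$ with $p'p(u)=u$ and let $f=ep'p$. Some power $f^r$ with $r\geq1$ satisfies $f^rf^r=f^r$. It fixes $u$ and its image lies in $P$. By minimality its image is $P$, so it is the identity on $P$. Take $q=f^{r-1}ep'$.
\end{proof}

Let $U^*$ be the set of elements that are recurrent for the endomorphisms of $\Gamma$. For $u\in U^*$, let $C_u$ be its minimal set. Let $\Delta_u$ be the language on $C_u$ that consists of the restrictions of the relations of $\Gamma$ and all unary relations $\{c\}$ with $c\in C_u$.

\begin{definition}
The pair $(\Gamma,g)$ is \emph{searchable} if $\Delta_u$ has a Siggers polymorphism for every $u\in U^*$. It is \emph{mergeable} if, for all $u\in U$ and $z\in Z$, there is a ternary polymorphism $b$ of $\Gamma$ with
\[
b(u,z,z)=b(z,u,z)\in U .
\]
\end{definition}

Both properties can be checked by finite enumeration. If $(\Gamma,g)$ is searchable and $u\in U^*$, then we can decide in polynomial time whether an instance has a solution inside $C_u$ with some prescribed values. We can also find one, by prescribing the remaining values in turn.

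\section{Hardness and Membership Results}\label{sec:general}

In this section, $g$ may have any number of zeros.

\begin{lemma}\label{lem:notsearch}
If $(\Gamma,g)$ is not searchable, then it is \cc{NP}-hard to decide whether an instance has a solution of positive measure.
\end{lemma}
\begin{proof}
Choose $u\in U^*$ such that $\CSP(\Delta_u)$ is \cc{NP}-complete, and let $J$ be an instance of it. We may assume that no variable is constrained to two different constants. Replace each restricted relation by the original one. Add a variable $x_d$ for each $d\in D$, and the constraint $\rho(x_{d_1},\dots,x_{d_r})$ for each $\rho\in\Gamma$ and $(d_1,\dots,d_r)\in\rho$. Replace each constraint $x\in\{c\}$ by identifying $x$ with $x_c$. Give $x_u$ weight $1$ and all other variables weight $0$.

A solution of $J$ extends by $x_d\mapsto d$ to a solution of positive measure. Conversely, let $s$ have positive measure. Then $p(d)=s(x_d)$ is an endomorphism with $p(u)\in U$. With $q$ from Lemma~\ref{lem:inverse}, the solution $qs$ lies inside $C_u$ and maps $x_c$ to $c$ for each $c\in C_u$. Hence it solves $J$.
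\end{proof}

\begin{lemma}\label{lem:polyapx}
If $(\Gamma,g)$ is searchable, then $\MS(\Gamma,g)$ is approximable within $O(n)$.
\end{lemma}
\begin{proof}
Any solution can be mapped into any $C_u$ by an endomorphism, so we can find a solution if there is one. Likewise, a variable $x$ takes a value in $U$ in some solution if and only if, for some $u\in U^*$, it takes the value $u$ in a solution inside $C_u$. Return such a solution for the heaviest such $x$, or any solution if there is no such $x$.
\end{proof}

\begin{lemma}\label{lem:notmerge}
If $(\Gamma,g)$ is not mergeable, then there is $\delta>0$ such that $\MS(\Gamma,g)$ is \cc{NP}-hard to approximate within $n^\delta$.
\end{lemma}
\begin{proof}
Let the condition fail for $u$ and $z$, and put $r=|U|+1$. Let $t_0=(z,\dots,z)\in D^r$, and for $1\leq i\leq r$ obtain $t_i$ from $t_0$ by writing $u$ in position $i$. The relation
\[
Q=\{f(t_0,\dots,t_r)\mid f\text{ is an $(r+1)$-ary polymorphism of }\Gamma\}
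\]
contains every $t_i$ and is preserved by all polymorphisms. Suppose that some $f(t_0,\dots,t_r)$ lies in $U^r$. Two of its entries are equal, say those in positions $i$ and $j$. Define $b(x,y,y')$ by substituting $x$ for argument $i$ of $f$, $y$ for argument $j$, and $y'$ for all others. The two entries are $b(u,z,z)$ and $b(z,u,z)$, a contradiction. Thus $Q\cap U^r=\emptyset$.

Given a graph $G$ with $h$ vertices, take its vertices as variables of weight $1$ and impose $Q$ on every $r$-clique. Expressed over $\Gamma$, the instance has $n\leq h^{O(1)}$ variables. Choose $\delta$ so that $n^\delta\leq h^{1/4}$. Assigning $u$ on an independent set and $z$ elsewhere gives a solution, so the optimum is at least the independence number $\alpha(G)$.

In any solution, the set $X$ of vertices with values in $U$ contains no $r$-clique. An independent set of size $\Omega(|X|^{1/(r-1)})$ can therefore be found by the usual Ramsey argument: choose vertices greedily if all degrees are small, and otherwise recurse into a large neighbourhood. If $\alpha(G)\geq h^{1/2}$, an $n^\delta$-approximation thus gives an independent set of size $\Omega(h^{1/(4r)})$. Otherwise a single vertex is within $h^{1/2}$ of the optimum. So \textsc{Independent Set} is approximated within $O(h^{1-1/(4r)})$, and Theorem~\ref{thm:is} applies.
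\end{proof}

\section{Nested Constraint Languages}\label{sec:nested}

Let $D_k=\{-k,\dots,k\}$. Let $g_k(0)=1$ and $g_k(d)=0$ for $d\neq0$, so that the measure is the weight of the variables that are assigned $0$. The language $\Gamma_1$ consists of two relations on $D_1$:
\begin{align*}
F&=\{(x,y)\mid x\geq0\Rightarrow y=1\},\\
R&=\{(x,y,z)\mid (x=1\Rightarrow y=z=1)\text{ and }(x=0\Rightarrow\max(y,z)\geq0)\}.
\end{align*}
For $k\geq2$, define $\sigma_k:D_k\to D_1$ by $\sigma_k(\pm k)=\pm1$ and $\sigma_k(d)=0$ for $|d|<k$. The language $\Gamma_k$ consists of
\begin{itemize}
\item the \emph{outer} relations $\sigma_k^{-1}(F)$ and $\sigma_k^{-1}(R)$, with preimages taken coordinatewise; and
\item the \emph{inner} relations $\rho^+=\rho\cup\{(-k,\dots,-k),(k,\dots,k)\}$ for $\rho\in\Gamma_{k-1}$.
\end{itemize}
The constant assignment $-k$ satisfies every instance over $\Gamma_k$.

\begin{theorem}\label{thm:hierarchy}
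For every $k\geq1$, the problem $\MS(\Gamma_k,g_k)$ is
\begin{enumerate}
\item approximable within $O(\log^kn)$;
\item \cc{NP}-hard to approximate within any constant; and
\item not approximable within $O((\log N)^{k-\varepsilon})$ for any $\varepsilon>0$, unless $\cc{NP}\subseteq\cc{QP}$.
\end{enumerate}
\end{theorem}

We prove the upper and the lower bound for $k=1$, and then show that both multiply under nesting.

\subsection{Approximation on Three Elements}

\begin{lemma}\label{lem:alg1}
$\MS(\Gamma_1,g_1)$ is approximable within $O(\log n)$.
\end{lemma}
\begin{proof}
Draw an arc from the first variable of each constraint to each of its other variables. Write $x\sqsubseteq y$ if $y$ can be reached from $x$ by zero or more arcs. Solutions have three properties.
\begin{itemize}
\item[(a)] If $s(x)=1$ and $x\sqsubseteq y$, then $s(y)=1$.
\item[(b)] For any $x$, a solution remains a solution if all variables outside $\{y\mid x\sqsubseteq y\}$ are changed to $-1$. Indeed, a constraint either is unaffected or has its first variable set to $-1$.
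\item[(c)] The pointwise maximum of two solutions is a solution, since $\max$ preserves $F$ and $R$.
\end{itemize}
Unary relations are also preserved by $\max$, and max-closed constraints can be solved in polynomial time~\cite{JC}. Hence we can search for solutions with prescribed values.

Let $X$ be the set of variables that take the value $0$ in some solution. For $x,y\in X$, write $x\prec y$ if every solution with $s(x)=0$ has $s(y)=1$. This relation is irreflexive. By (b), $x\prec y$ implies $x\sqsubseteq y$, so by (a) it is transitive. In any solution, the variables assigned $0$ form an antichain. We can therefore compute an antichain $A$ with $w(A)\geq\opt(I)$.

Apply Lemma~\ref{lem:preorder} to $(A,\sqsubseteq)$. For $x\in A'$ we have $x\not\prec\hat x$, so there is a solution $s_x$ with $s_x(x)=0$ and $s_x(\hat x)\neq1$. By (b), we may assume that $s_x(y)=-1$ unless $x\sqsubseteq y$. If $s_x(y)=1$ for some $y\in A'$, then $x\sqsubseteq y$ and so $y\sqsubseteq\hat x$, which contradicts (a). Thus the pointwise maximum of all the $s_x$ is a solution that is $0$ throughout $A'$.
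\end{proof}

\subsection{Hardness on Three Elements}

An instance is \emph{connected} if the hypergraph formed by its constraint scopes is connected.

\begin{lemma}\label{lem:hard1}
Given a 3-CNF formula $\varphi$ of size $m\geq2$ and an integer $\ell\geq2$, one can construct in time $2^{O(\ell\log\ell\log m)}$ a connected instance $I$ of $\MS(\Gamma_1,g_1)$ and an integer $\Lambda>0$ with the following property. If $\varphi$ is satisfiable, then $\opt(I)\geq\ell\Lambda/2$, and otherwise $\opt(I)\leq2\Lambda$.
\end{lemma}
\begin{proof}
\emph{A circuit.} We first amplify the gap of Theorem~\ref{thm:vc} by self-composition, as is standard for monotone satisfying assignments (cf.~\cite{ABMP}). Let $\Phi_1$ be a monotone circuit of fan-in two for $\bigwedge_{vv'\in E(G)}(v\vee v')$. Obtain $\Phi_{t+1}$ from $\Phi_1$ by replacing each input with a separate copy of $\Phi_t$. If the smallest vertex cover of $G$ has size $c$, then the smallest set of inputs that satisfies $\Phi_t$ has size $c^t$.

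Take the least $t$ with $\gamma^t\geq4\ell$, and put $\Phi=\Phi_t$ and $a=\tau^t$. The circuit has size $m^{O(\log\ell)}$. If $\varphi$ is satisfiable, then $\Phi$ has a satisfying set of size at most $a$. Otherwise every satisfying set has size at least $4\ell a$.

\emph{Batches of inputs.} Let $q$ be the least prime that is at least $4\ell a$ and at least the number of inputs. Then $q=m^{O(\log\ell)}$. After adding unused inputs, we identify the inputs with the field $\mathbb F_q$. Put $b=\lceil q/(4\ell a)\rceil$, so that $b\leq q/(2\ell a)$. Each pair $(\alpha,\beta)\in\mathbb F_q^2$ defines a \emph{batch} $\{\alpha+\beta i\mid0\leq i<b\}$. We count batches with multiplicity, so there are $q^2$ of them. For a random pair, the $b$ points $\alpha+\beta i$ are uniform and pairwise independent~\cite{CG}.

For $S\subseteq\mathbb F_q$, the number $Y$ of indices $i$ with $\alpha+\beta i\in S$ has mean $\mu=b|S|/q$ and second moment at most $\mu^2+\mu$. Hence $\mu/(\mu+1)\leq\Pr[Y>0]\leq\mu$. For a random batch $B$, this gives
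\begin{align}
|S|\leq a&\ \Longrightarrow\ \Pr[B\cap S\neq\emptyset]\leq1/(2\ell),\label{eq:small}\\
|S|\geq4\ell a&\ \Longrightarrow\ \Pr[B\cap S\neq\emptyset]\geq1/2.\label{eq:large}
\end{align}

\emph{The instance.} A \emph{node} of depth $j$ is a sequence $X$ of $j$ batches, where $0\leq j\leq\ell$. Its children are the sequences $XB$. Each node is a variable. A node $X$ of depth $j<\ell$ has weight $q^{2(\ell-j)}$, and has a private variable $v_X$ for each input or gate $v$ of $\Phi$. All other weights are $0$. For each such $X$, we impose
\begin{itemize}
\item $R(X,v_X,v_X)$, where $v$ is the output gate;
\item $R(v_X,v'_X,v''_X)$ for each gate $v=v'\vee v''$;
\item $R(v_X,v'_X,v'_X)$ and $R(v_X,v''_X,v''_X)$ for each gate $v=v'\wedge v''$;
\item $F(v_X,XB)$ for each batch $B$ and input $v\in B$; and
\item $R(X,XB,XB)$ for each batch $B$.
\end{itemize}
The instance is connected and can be built in time $q^{O(\ell)}m^{O(\log\ell)}$, as required. Put $\Lambda=q^{2\ell}$, and consider a uniformly random path from the root to a leaf. The measure of a solution is $\Lambda$ times the expected number of nodes on the path that have depth less than $\ell$ and are assigned $0$.

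\emph{Satisfiable $\varphi$.} Let $S$ satisfy $\Phi$ with $|S|\leq a$. If some batch of the node $X$ meets $S$, assign $1$ to $X$ and to its private variables. Otherwise assign $0$ to $X$, and assign $0$ or $-1$ to $v_X$ according as $v$ is true or false under $S$.

The $R$-constraints hold by construction. If $v\in B$ and $v_X\geq0$, then either a batch of $X$ meets $S$ or $v\in S$. In both cases $XB$ is assigned $1$, so the $F$-constraints hold too. By~\eqref{eq:small}, the entire random path is assigned $0$ with probability at least $1/2$. The measure is thus at least $\ell\Lambda/2$.

\emph{Unsatisfiable $\varphi$.} Let $s$ be any solution, and let $X$ be a node of depth less than $\ell$ with $s(X)=0$. Let $S$ be the set of inputs $v$ with $s(v_X)\geq0$. By induction over the circuit, each gate $v$ with $s(v_X)\geq0$ is true under $S$. This includes the output gate, so $|S|\geq4\ell a$. By~\eqref{eq:large} and the $F$-constraints, at least half of the children of $X$ are assigned $1$. All their descendants are then assigned $1$ as well.

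Let $E(X)$ be the expected count on a random path that starts at $X$. It is $0$ for a leaf and for a node assigned $1$. Suppose that $E\leq2$ for all children of $X$. Then $E(X)\leq2$ if $s(X)\neq0$, and $E(X)\leq1+\frac12\cdot2$ if $s(X)=0$. By induction, the measure is at most $2\Lambda$.
\end{proof}

\subsection{Nesting}

Let $I$ be an instance over $\Gamma_k$ with $k\geq2$. Its \emph{blocks} are the connected components formed by its inner constraints; a variable in no inner constraint is a block by itself. Replacing each $\rho^+$ by $\rho$ turns a block $B$ into an instance $I_B$ over $\Gamma_{k-1}$. Contracting each block to one variable turns the outer constraints into an instance $\bar I$ over $\Gamma_1$.

\begin{lemma}\label{lem:blocks}
The solutions of $I$ are exactly the following assignments. Take a solution $t$ of $\bar I$. On each block $B$ with $t(B)=\pm1$, use the constant $\pm k$. On each block with $t(B)=0$, use any solution of $I_B$. Consequently, $\opt(I)$ is the optimum of $\bar I$ with the weights $\opt(I_B)$.
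\end{lemma}
\begin{proof}
A tuple of $\rho^+$ either is constantly $k$, is constantly $-k$, or lies in $\rho$. Since blocks are connected, the inner constraints hold precisely when each block is constantly $k$, constantly $-k$, or a solution of $I_B$. Then $\sigma_ks$ is constant on blocks, and the outer constraints say that it solves $\bar I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
For part 1, we use induction on $k$, starting from Lemma~\ref{lem:alg1}. Approximate each $I_B$ within $O(\log^{k-1}n)$, and give $B$ the measure found as its weight in $\bar I$. By Lemma~\ref{lem:blocks}, the optimum of $\bar I$ is now $\Omega(\opt(I)/\log^{k-1}n)$. Apply Lemma~\ref{lem:alg1} to $\bar I$ and assemble the solutions.

For the lower bounds, let $I_1$ be the instance of Lemma~\ref{lem:hard1}. Obtain $I_k$ from $I_1$ by replacing each variable $x$ with a copy of $I_{k-1}$. In this copy, all weights are multiplied by $w(x)$ and each $\rho$ becomes $\rho^+$. The constraints of $I_1$ become outer constraints on one chosen variable from each copy. By induction $I_k$ is connected and its blocks are the copies, so $\opt(I_k)=\opt(I_1)^k$.

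Any ratio below $(\ell/4)^k$ on $I_k$ therefore decides whether $\varphi$ is satisfiable. For fixed $k$, the construction time and the size $N$ of $I_k$ are $2^{O(\ell\log\ell\log m)}$. A large constant $\ell$ proves part 2. For part 3, assume $\varepsilon<1$ and take $\ell=\lceil(\log m)^c\rceil$ with $c>2k/\varepsilon$. The reduction takes quasi-polynomial time, and $\log N=O(\ell^{1+2/c})$. Hence $(\log N)^{k-\varepsilon}=o(\ell^k)$.
\end{proof}

\begin{corollary}
If $\cc{P}\neq\cc{NP}$, then $\MS(\Gamma_k,g_k)$ belongs to none of the five classes of~\cite{KSTW}. If $\cc{NP}\not\subseteq\cc{QP}$, then it has no $A$-reduction to $\MS(\Gamma_j,g_j)$ for any $j<k$.
\end{corollary}
\begin{proof}
By part 2, the problem is not in \cc{APX}. By part 1 and Theorem~\ref{thm:is}, it is not \cc{poly-APX}-hard. The algorithm of part 1 always finds a solution, and finds one of positive measure if there is one. An $A$-reduction to level $j$ would give the ratio $O(\log^jN)$, contrary to part 3.
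\end{proof}

\section{Value Functions with at Most Two Zeros}\label{sec:two}

\begin{theorem}\label{thm:gap}
Let $\Gamma$ be a constraint language on a finite domain, and let $g$ have at most two zeros.
\begin{enumerate}
\item If $(\Gamma,g)$ is searchable and mergeable, then $\MS(\Gamma,g)$ is approximable within $O(\log^2n)$. If in addition $g$ has at most one zero, then it is in \cc{APX}.
\item If $(\Gamma,g)$ is searchable but not mergeable, then $\MS(\Gamma,g)$ is approximable within $O(n)$, and \cc{NP}-hard to approximate within $n^\delta$ for some $\delta>0$.
\item Otherwise, it is \cc{NP}-hard to decide whether there is a solution of positive measure.
\end{enumerate}
\end{theorem}

Parts 2 and 3 were proved in \S\ref{sec:general}. For the proof of part 1, we assume that $(\Gamma,g)$ is searchable and mergeable, and we fix a satisfiable instance.

\subsection{Polynomials and Neutral Elements}\label{sec:frames}

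A \emph{frame} consists of a set $W\subseteq V$, a non-empty set $K\subseteq D$, and for each $z\in K$ a known solution $c_z$ that equals $z$ throughout $W$. A \emph{$K$-polynomial} is an operation obtained from a polymorphism by fixing some of its arguments (possibly none) to elements of $K$. Compositions of $K$-polynomials are $K$-polynomials. We apply a $K$-polynomial to solutions by using $c_z$ in place of each constant $z$. The result is a solution, and on $W$ it is given pointwise by the polynomial.

Until \S\ref{sec:finish}, we fix the following objects:
\begin{itemize}
\item a frame in which $K\subseteq Z$ and $K$ is preserved by all polymorphisms;
\item an element $u\in U$ that is recurrent for the unary $K$-polynomials, and its minimal set $P=e(D)$;
\item the set $\mathcal S$ of solutions $s$ with $s(W)\subseteq P$.
\end{itemize}
The set $K\cap P=e(K)$ is not empty, and $\mathcal S$ is closed under all $K$-polynomials with image in $P$.

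\begin{lemma}\label{lem:oracle}
Given $x,y\in W$ and $a,b\in P$, one can in polynomial time find $s\in\mathcal S$ with $s(x)=a$ and $s(y)=b$, or decide that there is none.
\end{lemma}
\begin{proof}
There are $u'\in U^*$ and an endomorphism $p$ with $p(u)=u'$ and $p(D)\subseteq C_{u'}$. Lemma~\ref{lem:inverse} gives a $K$-polynomial $q$ with image in $P$ such that $qp$ is the identity on $P$. Search for a solution $t$ inside $C_{u'}$ with $t(x)=p(a)$ and $t(y)=p(b)$. If $s$ exists, then $ps$ is such a solution. Conversely, for any such $t$ we may take $s=q(t)$.
\end{proof}

We can thus compute the set $X$ of variables $x\in W$ for which some $h_x\in\mathcal S$ has $h_x(x)=u$, together with these solutions $h_x$.

\begin{lemma}\label{lem:neutral}
For each $z\in K\cap P$, there is a binary $K$-polynomial $\circ_z$ with image in $P$ such that $a\circ_zz=z\circ_za=a$ for all $a\in P$.
\end{lemma}
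\begin{proof}
Take a polymorphism $b$ with $b(u,z,z)=b(z,u,z)\in U$. By Lemma~\ref{lem:inverse}, there is a unary $K$-polynomial $q$ with image in $P$ such that $q(b(a,z,z))=a$ for all $a\in P$. The polynomial $\beta(a)=q(b(z,a,z))$ therefore fixes $u$ and $z$. By Lemma~\ref{lem:inverse} it permutes $P$, so some power $\beta'$ of $\beta$ is its inverse on $P$. Put
\[
a\circ_za'=q\bigl(b(a,\beta'(a'),z)\bigr).
\]
Since $\beta'(z)=z$, we have $a\circ_zz=a$. Moreover, $z\circ_za=\beta\beta'(a)=a$.
\end{proof}

\subsection{Random Products}

Let $\oplus$ be a binary $K$-polynomial with image in $P$. The \emph{random product} of a list $s_0,\dots,s_r\in\mathcal S$ is formed as follows. Start with $s=s_0$. For $i=1,\dots,r$, toss a fair coin, and either keep $s$ or replace it by $s\oplus s_i$. The distribution of $s(x)$ for a single $x\in W$ can be computed step by step, even when some coins are fixed. Thus the method of conditional expectations applies.

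\begin{lemma}\label{lem:sweep}
Let $G\subseteq P$ be such that $a\oplus b$ and $b\oplus a$ lie in $G$ whenever $a\in G$ and $b\in P\setminus G$. If $u\in G$, then one can compute a list of at most $n$ members of $\mathcal S$ such that each $x\in X$ has a value in $G$ in at least half of them.
\end{lemma}
\begin{proof}
Say that $s$ \emph{covers} $x$ if $s(x)\in G$. We claim that if some member of a list covers $x$, then the random product covers $x$ with probability at least $1/2$. Let $s_i$ be the last member that covers $x$. If $x$ is covered after step $i$, it remains covered, and this settles the case $i=0$. Let $i>0$. If $s$ covers $x$ before step $i$, then keeping $s$ succeeds. Otherwise $s\oplus s_i$ covers $x$. This proves the claim.

Applying conditional expectations to the list of all $h_x$, we can cover half of any given subset of $X$ by one solution. Repeating this on the uncovered variables gives at most $\lfloor\log n\rfloor+1$ solutions that together cover $X$. Their random product has at most $n$ equally likely outcomes, and we list them all.
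\end{proof}

\subsection{Two Neutral Elements}

In this subsection, suppose that $K\cap P$ has two elements $\bot$ and $\top$. Then $K=Z=\{\bot,\top\}$, and $M=P\setminus Z$ is contained in $U$. We write $\vee$ for $\circ_\bot$ and $\wedge$ for $\circ_\top$. No lattice laws are assumed; in particular, the product of two elements of $M$ may be any element of $P$.

\begin{lemma}\label{lem:join}
Let $Y\subseteq W$. Suppose that, for each $x\in Y$, we are given a list whose random product $r_x$ satisfies
\[
\Pr[r_x(x)\in M]\geq\tfrac12\qquad\text{and}\qquad
\Pr[r_x(y)\in M]\geq\tfrac12\Pr[r_x(y)\neq\bot]\quad\text{for all }y\in Y.
\]
Then one can find a solution of measure $\Omega(w(Y)/\log n)$ in polynomial time.
\end{lemma}
\begin{proof}
Let $r=r_x$ for a uniformly random $x\in Y$. For each $y\in Y$, the event $r(y)\neq\bot$ has probability at least $1/(2n)$. Given this event, $r(y)\in M$ with probability at least $1/2$.

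Take $2^j$ independent copies of $r$, with $j$ as in Lemma~\ref{lem:isolate} for $m=2n$, and combine them from left to right by $\vee$. If exactly one copy differs from $\bot$ at $y$, then the result has that copy's value at $y$. So each $y\in Y$ gets a value in $M$ with probability $\Omega(1/\log n)$. The distribution of this value can be computed copy by copy, even when some of the random choices are fixed. The method of conditional expectations gives the required solution.
\end{proof}

\begin{lemma}\label{lem:two}
One can find in polynomial time a solution whose measure is $\Omega(w(T)/\log^2n)$ for every $T\subseteq W$ on which some member of $\mathcal S$ is constantly $u$.
\end{lemma}
\begin{proof}
Every such $T$ is contained in $X$. Since $K$ is preserved by polymorphisms, $\bot\wedge\bot$ is $\top$ or $\bot$.

Suppose first that $\bot\wedge\bot=\top$. Let $p$ be either of the polynomials $a\mapsto\bot\wedge a$ and $a\mapsto a\wedge\bot$. It exchanges $\bot$ and $\top$. If $p(u)=z\in Z$, then $a\mapsto a\circ_zp(a)$ fixes $u$ and sends both $\bot$ and $\top$ to the zero other than $z$. This contradicts Lemma~\ref{lem:inverse}. Hence $p(u)\in U$, so $p$ permutes $P$ and therefore also $M$. Lemma~\ref{lem:sweep} now applies to $\wedge$ with $G=M$, and one solution on its list has measure at least $w(X)/2$.

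From now on, let $\bot\wedge\bot=\bot$. Let $X_1$ be the set of $x\in X$ such that $\bot\wedge s(x)\neq\bot$ for some $s\in\mathcal S$. Define $X_2$ in the same way with $s(x)\wedge\bot$, and put $X_3=X\setminus(X_1\cup X_2)$. These sets, and all the relations and solutions used below, can be computed by Lemma~\ref{lem:oracle}. We treat the three sets separately and return the best result.

\emph{The sets $X_1$ and $X_2$.} For $x\in X_1$, take $s$ as in the definition and let $t=c_\bot\wedge s$. The random product of the list $t,s$ is $t$ or $t\wedge s$, each with probability $1/2$. Consider any $y\in X_1$.
\begin{itemize}
\item If $t(y)=\bot$, then $(t\wedge s)(y)=\bot\wedge s(y)=t(y)=\bot$.
\item If $t(y)\in M$, then the first outcome is in $M$.
\item If $t(y)=\top$, then $s(y)\in M$, because $\bot\wedge\bot=\bot\wedge\top=\bot$. The second outcome is $s(y)$.
\end{itemize}
Since $t(x)\neq\bot$, Lemma~\ref{lem:join} gives measure $\Omega(w(X_1)/\log n)$. For $X_2$, exchange the two arguments of $\wedge$.

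\emph{The set $X_3$.} Here $\bot$ is absorbing: $\bot\wedge s(y)=s(y)\wedge\bot=\bot$ for all $s\in\mathcal S$ and $y\in X_3$. Define two relations on $X_3$:
\begin{align*}
x\prec y&\iff\text{every $s\in\mathcal S$ with $s(x)\neq\bot$ has $s(y)=\top$},\\
x\sqsubseteq y&\iff\text{every $s\in\mathcal S$ with $s(x)=\top$ has $s(y)=\top$}.
\end{align*}
The first is transitive, and it is irreflexive because of the solutions $h_x$. The second is a preorder. The set $T\cap X_3$ is an antichain for $\prec$, so a maximum-weight antichain $A$ has $w(A)\geq w(T\cap X_3)$.

For any $x,y\in A$, there is $h\in\mathcal S$ with $h(x)\in M$ and $h(y)\neq\top$. If $h_x(y)\neq\top$, take $h=h_x$. Otherwise use $x\not\prec y$ to find $s$ with $s(x)\neq\bot$ and $s(y)\neq\top$. Take $h=s$ if $s(x)\in M$. If $s(x)=\top$, take $h=s\wedge h_x$, which has the value $u$ at $x$ and $s(y)$ at $y$.

Apply Lemma~\ref{lem:preorder} to $(A,\sqsubseteq)$. It remains to verify the hypothesis of Lemma~\ref{lem:join} for $Y=A'$, since we then get measure $\Omega(w(A)/\log^2n)$.

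Fix $x\in A'$, and take $h\in\mathcal S$ with $h(x)\in M$ and $h(\hat x)\neq\top$. For each $y\in A'$ with $x\not\sqsubseteq y$, choose $f_y\in\mathcal S$ with $f_y(x)=\top$ and $f_y(y)\neq\top$. Choose it with $f_y(y)=\bot$ whenever this is possible. Form $s_0$ from $h$ by combining it, using $\wedge$, with each $f_y$ that has $f_y(y)=\bot$. Let $r_x$ be the random product, under $\wedge$, of $s_0$ followed by all the remaining $f_y$. There are three kinds of $y\in A'$.
\begin{itemize}
\item Suppose that $x\sqsubseteq y$. All the chosen solutions $f$ have $f(y)=\top$, so $r_x(y)=h(y)$. As $y\sqsubseteq\hat x$ and $h(\hat x)\neq\top$, this value lies in $M\cup\{\bot\}$. In particular, $r_x(x)=h(x)\in M$.
\item Suppose that $f_y(y)=\bot$. Then $r_x(y)=\bot$ by absorption.
\item Suppose that $f_y(y)\in M$. By the choice of $f_y$, no chosen solution $f$ has $f(y)=\bot$. Consider the last random step whose solution $f$ has $f(y)\in M$. Later steps do not change the value at $y$. If this value is $\bot$ before the step, it stays $\bot$. If it is in $M$, keeping it leaves it in $M$. If it is $\top$, combining it with $f(y)$ puts it in $M$. Hence $\Pr[r_x(y)\in M]\geq\frac12\Pr[r_x(y)\neq\bot]$.
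\end{itemize}
The hypothesis holds in each case.
\end{proof}

\subsection{The Algorithm}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, part 1]
For $W\subseteq V$, let $\omega(W)$ be the largest weight of $\{x\in W\mid s(x)\in U\}$ over all solutions $s$. Find one solution $s$ by Lemma~\ref{lem:polyapx}. For each $d\in D$, it gives a frame with $W=s^{-1}(d)$ and $K=\{d\}$. One of these frames has $\omega(W)=\Omega(\opt(I))$. It therefore suffices to find, for any frame, a solution of measure $\Omega(\omega(W)/\log^2n)$, and of measure $\Omega(\omega(W))$ if $|Z|\leq1$.

Applying polymorphisms to the solutions $c_z$, we enlarge $K$ until it is preserved by all polymorphisms. If $K$ now contains some $d\in U$, return $c_d$. Assume, then, that $K\subseteq Z$.

There are $u_0\in U$, a solution $s^*$, and a set $T\subseteq W$ such that $s^*$ equals $u_0$ on $T$ and $w(T)\geq\omega(W)/|U|$. The algorithm tries every $u_0$. Choose a unary $K$-polynomial $p$ such that $u=p(u_0)$ is recurrent, and define $e$, $P$, $\mathcal S$ and $X$ as in \S\ref{sec:frames}. The solution $ep(s^*)$ lies in $\mathcal S$ and equals $u$ on $T$.

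If $|K\cap P|=2$, then Lemma~\ref{lem:two} completes the proof. Otherwise $K\cap P=\{z\}$, and we apply Lemma~\ref{lem:sweep} to $\circ_z$ with $G=P\setminus\{z\}$. By averaging, some solution $t$ on the list differs from $z$ on at least half of the weight of $T$.

If $K=Z$, then $G\subseteq U$ and $t$ has measure at least $w(T)/2$. This is always the case when $|Z|=1$, which proves the claim about \cc{APX}.

The remaining possibility is that $K=\{z\}$ and $Z=\{z,z'\}$. Either $t$ has measure at least $w(T)/4$, or $W'=\{x\in W\mid t(x)=z'\}$ satisfies $\omega(W')\geq w(T\cap W')\geq w(T)/4$. The solutions $c_z$ and $t$ make $(W',Z)$ a frame, and such frames have already been dealt with. We try each of the at most $n$ solutions $t$ on the list and return the best solution found.
\end{proof}

\begin{example}
The language of Example~\ref{ex:cut} is preserved by coordinatewise $\max$ and $\min$. These operations show mergeability for $z=(0,0)$ and $z=(1,1)$, respectively. The $4$-ary maximum, followed by the retraction onto $C_u$, is a Siggers polymorphism of $\Delta_u$. Hence \textsc{Max Cut} with precedence constraints is approximable within $O(\log^2n)$.
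\end{example}

The next example shows that some restriction on the zeros is needed in Theorem~\ref{thm:gap}.

\begin{example}\label{ex:lc}
Let $D=D_1\times D_1$, with $g(0,0)=1$ and $g=0$ elsewhere. Let $\Gamma=\{F_1,F_2\}$, where $F_i$ imposes the relation $F$ of \S\ref{sec:nested} on the $i$th coordinates. Any operation that acts as $\min$ or $\max$ in each coordinate separately is a polymorphism, so the pair is searchable and mergeable.

Take an instance of \textsc{Label Cover} with integer labels. Introduce a variable $(e,a,b)$ of weight $1$ for each edge $e$ and each pair $(a,b)$ of labels that $e$ accepts. Impose $F_1$ from $(e,a,b)$ to $(e',a',b')$ if the edges have the same left endpoint and $a<a'$. Impose $F_2$ if they have the same right endpoint and $b<b'$.

A labelling $\lambda$ gives the solution $(vv',a,b)\mapsto(\operatorname{sgn}(a-\lambda(v)),\operatorname{sgn}(b-\lambda(v')))$, whose measure is the number of satisfied edges. Conversely, the variables assigned $(0,0)$ in any solution agree on all labels. The optima are therefore equal, and no ratio $2^{(\log N)^{1-\varepsilon}}$ is attainable unless $\cc{NP}\subseteq\cc{QP}$~\cite{ALMSS,Raz}.
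\end{example}

\section{Conclusions}\label{sec:concl}

The absence of intermediate ratios for \textsc{Max Ones} is explained by the fact that only one domain element has value zero. With two such elements, a logarithmic ratio appears, and Theorem~\ref{thm:gap} gives the exact borderline between polylogarithmic and polynomial ratios. With more of them, every positive integer power of $\log n$ occurs.

Several questions remain. With two zeros, we have not determined which problems in the first case of Theorem~\ref{thm:gap} lie in \cc{APX}, nor whether the ratio $O(\log n)$ is always attainable there. Our separation of the levels assumes $\cc{NP}\not\subseteq\cc{QP}$, and it would be interesting to derive it from $\cc{P}\neq\cc{NP}$. For arbitrary value functions, Theorem~\ref{thm:hierarchy} and Example~\ref{ex:lc} suggest what might replace the five classes.

\medskip
\noindent\textsc{Conjecture.} For every $\Gamma$ and $g$, either $\MS(\Gamma,g)$ is approximable within $(\log n)^{O(1)}$, or for every $\varepsilon>0$ it is not approximable within $2^{(\log N)^{1-\varepsilon}}$ unless $\cc{NP}\subseteq\cc{QP}$.

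\end{document}
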